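# Entanglement production in cavities with arbitrary contacts: a sharp bound and optimal opacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We optimize the orbital entanglement produced by a chaotic quantum dot over all contacts, allowing a different tunnel barrier in every channel of both leads. One lead has two channels and the other has any number $m\ge2$. We prove that the probability of exceeding any given concurrence is always smaller than in the limit where the two-channel lead is uniformly opaque and the other lead is ideal. For $m=2$ the average concurrence is therefore below $4\ln2-7/3$ with time-reversal invariance and below $7875\pi^2/1024-24\pi$ without it, and both constants are sharp. In the latter case we also impose a minimal detectable squared norm $\mathcal N_0$, and show that ideal contacts are not optimal for any $\mathcal N_0\ge0.7$. As $\mathcal N_0\to1$, the global optimum is reached by a barrier in a single channel, with transparency $(1+\sqrt{21})(1-\mathcal N_0)/8$. It outperforms ideal contacts by a diverging factor.

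---

Entanglement is a basic resource for quantum information processing, and electronic circuits can generate it without any interaction between the particles. In the device proposed by Beenakker *et al.* [1], two electrons scatter off a chaotic quantum dot. If they leave through different leads, their channel indices are entangled. The amount of entanglement is measured by the concurrence $\mathcal C$ [2], and the probability of this outcome is the squared norm $\mathcal N$ of the entangled component. Both fluctuate strongly from sample to sample.

For ideal leads the statistics is well understood. The average concurrence is $0.3863$ with time-reversal invariance (Dyson index $\beta=1$) and $0.3875$ without it ($\beta=2$) [1]. The distribution of $\mathcal C$ was found in [3], and its joint distribution with $\mathcal N$ in [4].

Simulations by Almeida and Souza [5] indicated that unequal contacts can do better. Villamaina and Vivo [6], building on Vidal and Kanzieper [7], solved the case $\beta=2$ with one ideal lead and one lead of uniform opacity $\gamma$. They found that the distribution of $\mathcal C$ is a polynomial in $\gamma$ and that its mean grows with $\gamma$. When only states with $\mathcal N>\mathcal N_0$ are detected, they found a nonzero optimal opacity for $\mathcal N_0<0.3693\ldots$, and ideal contacts optimal above this value. Jarosz, Vidal and Kanzieper [8] later obtained the distribution of $\mathcal C$ for $\beta=1$ in the same one-parameter family (see [9] for a recent review of non-ideal coupling). These results leave open whether other contacts do better. In particular, Ref. [6] asked what happens with two non-ideal leads or with more channels.

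In this Letter we optimize over all contacts. We obtain a sharp bound on the whole distribution of the concurrence, for both symmetry classes and any width of one lead. We also show that the critical value $0.3693\ldots$ is not the last threshold at which the optimal contacts change. All proofs are in the Supplemental Material.

The left lead carries two channels, through which the electrons are injected, and the right lead carries $m\ge2$. Channel $j$ has opacity $\gamma_j\in[0,1)$ and transparency $\Gamma_j=1-\gamma_j^2$. The scattering matrix is that of a circular-ensemble cavity in series with these barriers. Equivalently, it follows the Poisson kernel with mean $\mathrm{diag}(\gamma_1,\dots,\gamma_{m+2})$ [10].

Let $\mathbf r$ and $\mathbf t$ be the reflection and transmission blocks, $\tau_{1,2}$ the eigenvalues of $\mathbf t^\dagger\mathbf t$, and $R_j=1-\tau_j$. The component with one electron on each side has amplitude matrix $\mathbf r\sigma_y\mathbf t^T$ [1], whose squared singular values are $R_1\tau_2$ and $R_2\tau_1$. Hence, for every $m$,

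$$
\mathcal N=R_1\tau_2+R_2\tau_1,\qquad
\mathcal C=\frac{2\sqrt{\lambda_1\lambda_2}}{\lambda_1+\lambda_2},\qquad \lambda_j=\frac{R_j}{\tau_j}.
\tag{1}
$$

Put $\nu=\beta m/2$ and define the normalized densities on $0<\mathcal C<1$

$$
P^{(j)}(\mathcal C)\propto\frac{(1-\mathcal C^2)^{(\beta-1)/2}}{\mathcal C^{\beta+1}}
\int_0^\infty\frac{t^{2\nu-1}\,dt}{(1+2t/\mathcal C+t^2)^{1+\beta/2+\nu+j}} .
\tag{2}
$$

Ideal contacts give $P^{(0)}$. Our first main result is that, for $\beta=1,2$, every $m\ge2$, every choice of the $m+2$ opacities and every $0<\mathcal C_0<1$,

$$
\boxed{\ \mathrm{Prob}(\mathcal C>\mathcal C_0)<\int_{\mathcal C_0}^1P^{(\nu)}(\mathcal C)\,d\mathcal C\ }
\tag{3}
$$

The bound is sharp. It is approached, for all $\mathcal C_0$ at once, when the right lead is ideal and $\gamma_1=\gamma_2\to1$. This limit therefore maximizes the average of every increasing function of $\mathcal C$, including the entanglement of formation.

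For $m=2$ and $\beta=1$, the right side of (3) equals $(1-\mathcal C_0)(3+5\mathcal C_0)/[3(1+\mathcal C_0)^2]$. The averages for $m=2$ obey

$$
\overline{\mathcal C}<4\ln2-\frac73=0.4392\ldots\ \ (\beta=1),\qquad
\overline{\mathcal C}<\frac{7875\pi^2}{1024}-24\pi=0.5032\ldots\ \ (\beta=2).
\tag{4}
$$

These constants are the $\gamma\to1$ values of the formulas in [8] and [6]. Equation (3) shows that no other arrangement of barriers can reach them.

The proof also explains the polynomial structure found in [6]. For $m=2$, an ideal right lead and $\gamma_1=\gamma_2=\gamma$, the density is a mixture of the fixed laws (2):

$$
P_\gamma=
\begin{cases}
(1-\gamma^4)P^{(0)}+\gamma^4P^{(1)}, & \beta=1,\\[2pt]
(1-p-\gamma^8)P^{(0)}+p\,P^{(1)}+\gamma^8P^{(2)}, & \beta=2,
\end{cases}
\tag{5}
$$

with $p=\frac43\gamma^4(1-\gamma^2)(2+\gamma^2)$. For $\beta=m=2$, Section III also gives the density for four arbitrary opacities.

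An opaque contact rarely lets an entangled pair out. Following [6], we therefore consider the constrained average

$$
Q=\overline{\mathcal C\,\Theta(\mathcal N-\mathcal N_0)},\qquad \varepsilon=1-\mathcal N_0,
\tag{6}
$$

where $\Theta$ is the step function and now $\beta=m=2$. Our second main result has three parts.

(i) For every $0.7\le\mathcal N_0<1$, a sufficiently weak barrier in a single channel gives a larger $Q$ than ideal contacts.

(ii) As $\varepsilon\to0$, the supremum over all four opacities is

$$
\sup Q=[\psi(g^\star)+o(1)]\,\varepsilon^2,\qquad
\psi(g)=\frac{\pi}{12}\frac{\sqrt g\,(5+8g)}{(1+g)^{5/2}},\qquad
g^\star=\frac{1+\sqrt{21}}8,
\tag{7}
$$

with $\psi(g^\star)=0.616\ldots$. It is attained asymptotically by three ideal channels and one channel of transparency $\Gamma^\star=g^\star\varepsilon$. Ideal contacts give only $Q=[\pi+o(1)]\varepsilon^3$.

(iii) Identical uniform barriers in both leads, with $\Gamma=2\sqrt\varepsilon$, give $Q\ge\text{const}\times\varepsilon^{5/2}$ for small $\varepsilon$. They too outperform ideal contacts by a diverging factor.

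The reason is that a norm close to one requires one nearly open and one nearly closed transmission channel. A uniform barrier in one lead suppresses both transmission eigenvalues. A barrier in a single channel closes just one of them, and two barriers in series can reopen one by resonance.

In summary, a uniformly opaque narrow lead and an ideal second lead give the best possible distribution of the concurrence. A demanding detection threshold selects very different contacts. We have not determined the global maximum of $Q$ at intermediate $\mathcal N_0$, and the value $0.7$ is a sufficient condition rather than the exact location of the transition. Cavities in which both leads have more than two channels also remain to be studied.

---

# Supplemental Material

Section I expresses the transmission eigenvalues for arbitrary contacts through two independent $2\times2$ matrices. Section II proves the bound (3). Section III derives explicit distributions, and Section IV treats the constrained average.

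We set $b=1+\beta/2$ and $a=b+\nu$. Positive matrices are real symmetric for $\beta=1$ and complex Hermitian for $\beta=2$. The Wishart law $\mathcal W_s$ on positive $2\times2$ matrices has density proportional to $(\det X)^{s-b}e^{-\mathrm{tr}X}$.

## I. Probability measure on the transmission eigenvalues

### A. Reduction to one non-ideal lead

We first show that *for any contacts, the law of $(\tau_1,\tau_2)$ is a mixture of laws for cavities whose right lead is ideal.* The tool is the commutativity of isotropic transfer matrices, used by Beenakker and Melsen for disordered wires [11].

A scatterer with two channels on each side and invertible $\mathbf t$ has transfer matrix [12]

$$
M=kAk',\qquad A=\begin{pmatrix}\sqrt{1+\lambda}&\sqrt\lambda\\ \sqrt\lambda&\sqrt{1+\lambda}\end{pmatrix},\qquad \lambda=\mathrm{diag}(\lambda_1,\lambda_2).
$$

Here $k$ and $k'$ belong to the group $K$ of matrices $\mathrm{diag}(U,V)$, with $U,V\in U(2)$ and $V=U^*$ if $\beta=1$. A random $M$ is called isotropic if its law is invariant under left and right multiplication by $K$.

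Conjugation by $\mathrm{diag}(i,i,-i,-i)\in K$ maps $A$ to $A^{-1}$, so an isotropic matrix has the same law as its inverse. Let $M_1$ and $M_2$ be independent and isotropic. Applying this fact to $M_1$, $M_2$ and $M_1M_2$ shows that $M_1M_2$ and $M_2M_1$ have the same law.

By the polar decomposition [12], the bare cavity consists of three parts:

- a two-channel scatterer with isotropic transfer matrix $M_0$;
- $m-2$ perfectly reflecting channels on the right;
- an independent reflectionless mixer of the $m$ right channels.

Group the last two parts with the right barrier. The result is a scatterer independent of $M_0$, with two channels on its left and $m$ on its right. Its transmission matrix has rank two almost surely, because $\tau_1\tau_2>0$ almost surely.

Now apply the polar decomposition to this scatterer. It is a two-channel scatterer $M_R$ beside $m-2$ reflecting channels, followed by an outer mixer that does not affect the $\tau_j$. The $\tau_j$ are thus those of $M_LM_0M_R$, where $M_L$ is the left barrier.

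Since $M_0$ is isotropic, we may multiply $M_L$ and $M_R$ on both sides by independent Haar elements of $K$ without changing the law of the $\tau_j$. All three factors are then independent and isotropic, so the product has the law of $(M_LM_R)M_0$. Conditionally on $M_LM_R$, this is the bare cavity behind a single left barrier, which proves the claim.

In particular, the supremum of any average over all contacts equals its supremum over $(\gamma_1,\gamma_2)$ with an ideal right lead.

For $m=2$ the mixture is explicit. Let $\gamma_{L,R}$ and $\Gamma_{L,R}$ be the diagonal matrices of opacities and transparencies. Multiplying out $M_LM_R$ shows that the inverse transparencies $w_1,w_2$ of the effective barrier are the squared singular values of

$$
\Gamma_L^{-1/2}\,(U+\gamma_LV\gamma_R)\,\Gamma_R^{-1/2},
\tag{S1}
$$

with $\mathrm{diag}(U,V)$ Haar distributed in $K$.

### B. Gaussian representation

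Let the right lead be ideal, and put $x=\mathrm{diag}(\gamma_1^2,\gamma_2^2)$ and $\Gamma=1-x$. The joint density of reflection eigenvalues is [8]

$$
P(R_1,R_2)\propto|R_1-R_2|^\beta(\tau_1\tau_2)^{\nu-b}
\sum_\kappa\frac{[a]_\kappa^2}{[b]_\kappa}\frac{Z_\kappa(x)Z_\kappa(R)}{|\kappa|!\,Z_\kappa(1)} .
\tag{S2}
$$

The sum runs over partitions $\kappa=(\kappa_1,\kappa_2)$, and $[a]_\kappa=(a)_{\kappa_1}(a-\beta/2)_{\kappa_2}$. The zonal polynomials are normalized by $\sum_{|\kappa|=n}Z_\kappa(X)=(\mathrm{tr}X)^n$.

Equation (S2) coincides with the classical law of squared sample canonical correlations [13,14], with $\gamma_j$ as the population correlations. We borrow the corresponding construction from multivariate statistics. Let $E\sim\mathcal W_\nu$, and let $W$ be an independent positive matrix with density

$$
f(W)\propto e^{-\mathrm{tr}W}\,{}_1F_1(a;b;xW),\qquad
{}_1F_1(a;b;X)=\sum_\kappa\frac{[a]_\kappa}{[b]_\kappa}\frac{Z_\kappa(X)}{|\kappa|!}.
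\tag{S3}
$$

Then *$\lambda_1,\lambda_2$ are distributed as the eigenvalues of $E^{-1}W$.*

To check this, set $\Sigma=W+E$ and $W=\Sigma^{1/2}B\Sigma^{1/2}$, with Jacobian $(\det\Sigma)^b$. The density of $(\Sigma,B)$ is proportional to

$$
\det(1-B)^{\nu-b}(\det\Sigma)^{a-b}e^{-\mathrm{tr}\Sigma}\,{}_1F_1(a;b;\Sigma^{1/2}x\Sigma^{1/2}B).
$$

Average over the eigenvectors of $B$ and integrate over $\Sigma$, term by term, using the standard identities [13,14]

$$
\langle Z_\kappa(XOYO^\dagger)\rangle_O=\frac{Z_\kappa(X)Z_\kappa(Y)}{Z_\kappa(1)},\qquad
\langle Z_\kappa(X\Sigma)\rangle_{\Sigma\sim\mathcal W_a}=[a]_\kappa Z_\kappa(X).
\tag{S4}
$$

Here $O$ is Haar orthogonal or unitary. The eigenvalues of $B$ then have density (S2), and those of $E^{-1}W$ are $R_j/(1-R_j)$.

We need one more form of $f$. Let $Y$ and $G$ be real $2\times3$ matrices for $\beta=1$ and complex $2\times2$ matrices for $\beta=2$. Give $G$ the density proportional to $e^{-\mathrm{tr}\,GG^\dagger}$. The matrix $\Sigma=(Y+G)(Y+G)^\dagger$ has the noncentral Wishart density, proportional to $e^{-\mathrm{tr}YY^\dagger-\mathrm{tr}\Sigma}\,{}_0F_1(b;YY^\dagger\Sigma)$ [13,14].

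By (S4), the mean of $(\det\Sigma)^\nu$ is a constant times $e^{-\mathrm{tr}YY^\dagger}{}_1F_1(a;b;YY^\dagger)$. Therefore

$$
f(W)\propto e^{-\mathrm{tr}\,\Gamma W}\big\langle\det[(Y+G)(Y+G)^\dagger]^\nu\big\rangle_G
\tag{S5}
$$

for any $Y$ such that $YY^\dagger$ has the spectrum of $xW$.

## II. Bound on the distribution of the concurrence

By Section I A it suffices to prove (3) for an ideal right lead. We show that the eigenvalues of $W$ are more unequal than those of a $\mathcal W_a$ matrix, and then that unequal eigenvalues lower the concurrence.

### A. A convexity property

Fix $O$ and write $W=O\,\mathrm{diag}(u_1,u_2)\,O^\dagger$. We claim that *$f(W)/(u_1u_2)^\nu$ is a log-convex function of $(u_1,u_2)$.*

In (S5) choose $Y=\mathrm{diag}(\sqrt{u_1},\sqrt{u_2})\,O^\dagger x^{1/2}$, adding a zero column if $\beta=1$. Extracting $\sqrt{u_i}$ from row $i$ gives

$$
\frac{f(W)}{(u_1u_2)^\nu}\propto e^{-\mathrm{tr}\,\Gamma W}F(u_1,u_2),\qquad
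F=\left\langle\left|\Big(y_1+\frac{g_1}{\sqrt{u_1}}\Big)\wedge\Big(y_2+\frac{g_2}{\sqrt{u_2}}\Big)\right|^{\beta m}\right\rangle .
$$

The $g_i$ are the rows of $G$, and the vectors $y_i$ do not depend on $u$. The exponent $\mathrm{tr}\,\Gamma W$ is linear in $u$, so only $F$ needs attention. Recall that sums and positive mixtures of log-convex functions are log-convex, by Hölder's inequality.

*Case $\beta=2$.* Here $F$ is the Gaussian mean of $|q|^2$, where $q=\det^m$ is a holomorphic polynomial in the four matrix entries. Monomials in complex Gaussian variables are orthogonal, so Taylor expansion gives

$$
F=\sum_{\alpha=(\alpha_1,\alpha_2)}\frac{|\partial^\alpha q(y_1,y_2)|^2}{\alpha!}\,u_1^{-|\alpha_1|}u_2^{-|\alpha_2|},
$$

where $\alpha_i$ is the multi-index for row $i$. Every term is log-convex.

*Case $\beta=1$.* For vectors in $\mathbb R^3$, $|y_1\wedge y_2|^m$ is a constant times the average of $|n\cdot(y_1\times y_2)|^m$ over unit vectors $n$. The triple product is the determinant $D$ of the projections onto the plane $n^\perp$, and projected Gaussian vectors are Gaussian. It thus suffices to treat $h=|D(y_1,y_2)|^m$ with $y_i,g_i\in\mathbb R^2$.

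In two dimensions, integrating the heat equation gives

$$
\big\langle\chi(y+g/\sqrt u)\big\rangle=\chi(y)+\frac1{4\pi}\int_1^\infty\frac{ds}{s}\int d^2z\;e^{-su|z|^2}\,\Delta\chi(y+z).
\tag{S6}
$$

Apply (S6) first in $y_1$ and then in $y_2$. This expresses $F$ as a mixture of exponentials $e^{-t_1u_1-t_2u_2}$, with weights given by $h$, $\Delta_1h$, $\Delta_2h$ and $\Delta_2\Delta_1h$. These are nonnegative, since

$$
\Delta_1h=m(m-1)|y_2|^2|D|^{m-2},
$$

$$
\Delta_2\Delta_1h=m(m-1)\left[4(m-1)|D|^{m-2}+|y_2|^2\Delta_2|D|^{m-2}\right],
$$

and $\Delta_2h$ is analogous to $\Delta_1h$. The last term is nonnegative because $|D|^{m-2}$ is convex in $y_2$ for every integer $m\ge2$. For $m=3$ it is a positive measure, which is allowed in (S6). This proves the claim.

### B. Comparison with the opaque limit

Write $W=\frac s2(1+\mathbf v\cdot\boldsymbol\sigma)$. The vector $\mathbf v$ lies in the unit ball of $\mathbb R^{\beta+1}$, and $\sigma_y$ is omitted for $\beta=1$. With $\rho=|\mathbf v|$, the eigenvalues are $u_{1,2}=s(1\pm\rho)/2$, and $dW\propto s^{\beta+1}ds\,d\mathbf v$. The density of $\rho$ is therefore proportional to

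$$
\rho^\beta(1-\rho^2)^\nu L(\rho),\qquad
L(\rho)=\int_0^\infty ds\,s^{\beta+1+2\nu}\left\langle\frac{f(W)}{(u_1u_2)^\nu}\right\rangle_O .
\tag{S7}
$$

By Section II A, $L$ is convex on $(-1,1)$. It is also even, because the average over $O$ is symmetric in $u_1,u_2$. Hence $L$ is nondecreasing on $[0,1)$. It is not constant, since ${}_1F_1\ge1$ implies $L\ge\text{const}\times(1-\rho^2)^{-\nu}$. For $W\sim\mathcal W_a$, the density of $\rho$ is (S7) with constant $L$.

Let $\mathbf e$ be the corresponding vector for $E$. From (1),

$$
\frac1{\mathcal C}=\frac{\mathrm{tr}\,E^{-1}W}{2\sqrt{\det E^{-1}W}}
=\frac{1-\mathbf v\cdot\mathbf e}{\sqrt{(1-|\mathbf v|^2)(1-|\mathbf e|^2)}}=\cosh d(\mathbf v,\mathbf e),
$$

where $d$ is the distance in the Klein model of hyperbolic space. The hyperbolic volume element is $(1-|\mathbf e|^2)^{-b}d\mathbf e$. With respect to it, $\mathbf e$ has density proportional to $(1-|\mathbf e|^2)^\nu$, which decreases strictly with the distance from the origin.

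Thus $\mathrm{Prob}(\mathcal C>\mathcal C_0\mid W)=\Phi(\rho)$ is the weight of a hyperbolic ball $B(\mathbf v)$ of fixed radius. A standard reflection argument shows that $\Phi$ is strictly decreasing. Take $\mathbf v$ and $\mathbf v'$ on one ray from the origin, with $|\mathbf v|<|\mathbf v'|$. The reflection in their perpendicular bisector maps $B(\mathbf v')\setminus B(\mathbf v)$ onto $B(\mathbf v)\setminus B(\mathbf v')$. It preserves volume and moves each of these points closer to the origin.

Now average over $\rho$ with weight $\rho^\beta(1-\rho^2)^\nu$. Since $\Phi$ decreases strictly and $L$ is nondecreasing and nonconstant, Chebyshev's integral inequality gives

$$
\mathrm{Prob}(\mathcal C>\mathcal C_0)=\frac{\langle\Phi L\rangle}{\langle L\rangle}<\langle\Phi\rangle .
$$

The right side is the same probability computed with $W\sim\mathcal W_a$.

It remains to identify this law. For $W\sim\mathcal W_{b+j}$, the eigenvalues $z_{1,2}$ of $W^{-1}E$ have the matrix-$F$ density [13,14]

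$$
\text{const}\times|z_1-z_2|^\beta\prod_{i=1,2}z_i^{\nu-b}(1+z_i)^{-(b+\nu+j)}.
$$

Substituting $z_{1,2}=te^{\pm\theta}$, with $\cosh\theta=1/\mathcal C$, gives (2). The case $j=\nu$ proves (3).

For sharpness, take $\gamma_1=\gamma_2=\gamma$ and $W'=(1-\gamma^2)W$. By (S5), the density of $W'$ is proportional to

$$
e^{-\mathrm{tr}W'}\left\langle\det\left[\big(\gamma Y+\sqrt{1-\gamma^2}\,G\big)\big(\gamma Y+\sqrt{1-\gamma^2}\,G\big)^\dagger\right]^\nu\right\rangle,\qquad YY^\dagger=W'.
$$

As $\gamma\to1$ it tends to the $\mathcal W_a$ density, by dominated convergence. The concurrence is unchanged by rescaling $W$, so its law tends to $P^{(\nu)}$.

## III. Explicit distributions and polynomial structure

### A. Uniform opacity

Take $m=2$, so that $\nu=\beta$. Kummer's relation [13,14] reads ${}_1F_1(a;b;X)=e^{\mathrm{tr}X}{}_1F_1(-\nu;b;-X)$, and the series on the right terminates. With $t=\mathrm{tr}X$ and $d=\det X$, it equals

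$$
1+\tfrac23t+\tfrac23d\quad(\beta=1),\qquad
1+t+\tfrac16t^2+\tfrac43d+\tfrac13td+\tfrac1{12}d^2\quad(\beta=2).
$$

For $X=\gamma^2W$, the monomial $t^id^j$ gives $\rho$ a density proportional to $\rho^\beta(1-\rho^2)^j$. It therefore contributes $P^{(j)}$. Its weight is its coefficient times $\Gamma^{2\nu}(\gamma^2/\Gamma)^{i+2j}\langle t^id^j\rangle_{\mathcal W_b}$, where $\Gamma=1-\gamma^2$.

The required moments are $\langle d\rangle=3/2$ for $\beta=1$, and $\langle d\rangle=2$, $\langle td\rangle=\langle d^2\rangle=12$ for $\beta=2$. This gives (5).

At $\gamma=1$ and $\beta=1$, the density is $P^{(1)}=4(1+3\mathcal C)/[3(1+\mathcal C)^3]$, in agreement with [8]. Its mean is the first constant in (4). The second constant is the value at $\gamma=1$ of the polynomial for $\overline{\mathcal C}$ computed in [6].

### B. Arbitrary opacities

From here on $\beta=m=2$. For an ideal right lead, the density is [7]

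$$
P(R_1,R_2)=\frac23\,\frac{R_1-R_2}{\gamma_1^2-\gamma_2^2}\,(\Gamma_1\Gamma_2)^4\det\left[{}_2F_1(3,3;1;\gamma_j^2R_k)\right],
\tag{S8}
$$

with ${}_2F_1(3,3;1;y)=(1+4y+y^2)/(1-y)^5$. Coinciding opacities are understood as limits. In the variables $\lambda_k$ and $w_j=1/\Gamma_j$ this becomes

$$
P(\lambda_1,\lambda_2)=\frac23\,\frac{\lambda_1-\lambda_2}{w_1-w_2}\det[H(w_j,\lambda_k)],
\tag{S9}
$$

$$
H(w,\lambda)=\frac{w^2+(6w^2-4w)\lambda+(6w^2-6w+1)\lambda^2}{(w+\lambda)^5}
=\mathcal D_w\frac{w^2}{(w+\lambda)^3}.
\tag{S10}
$$

Here $\mathcal D_w\chi=\frac12\partial_w^2[(w-1)^2\chi]$. The normalization follows from $\int H\,d\lambda=1/2$ and $\int\lambda H\,d\lambda=(3w-2)/2$.

Set $\lambda_1=\xi\lambda_2$ and integrate over $\lambda_2$, using

$$
J(z)=\int_0^\infty\frac{t^2\,dt}{(1+zt)^3(1+t)^3}=\frac{(z^2+4z+1)\ln z-3(z^2-1)}{(z-1)^5}.
$$

With $\xi=(1+\sqrt{1-\mathcal C^2})/(1-\sqrt{1-\mathcal C^2})$, the result is

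$$
P(\mathcal C)=\frac{8\xi(\xi+1)}{3\,\mathcal C\,(w_1-w_2)}\,
\mathcal D_{w_1}\mathcal D_{w_2}\left[\frac{w_2^2}{w_1}J\Big(\frac{\xi w_2}{w_1}\Big)-\frac{w_1^2}{w_2}J\Big(\frac{\xi w_1}{w_2}\Big)\right].
\tag{S11}
$$

For two non-ideal leads, $P(\mathcal C)$ is the average of (S11) over (S1). If each lead has uniform opacity, this is an average over the eigenphases of $U^\dagger V$:

$$
w_j=\frac{|1+\gamma_L\gamma_Re^{i\phi_j}|^2}{\Gamma_L\Gamma_R},\qquad
P(\phi_1,\phi_2)=\frac{1-\cos(\phi_1-\phi_2)}{4\pi^2}.
\tag{S12}
$$

## IV. Constrained average concurrence

### A. Local stability analysis

Let only $\gamma_1=\gamma$ be nonzero. By (S8), the ideal density $6(R_1-R_2)^2$ is multiplied by

$$
(1-\gamma^2)^4\left[1+4\gamma^2(R_1+R_2)+\tfrac{100}9\gamma^4(R_1^2+R_1R_2+R_2^2)+O(\gamma^6)\right].
\tag{S13}
$$

Put $\delta=1-\mathcal N$ and $\eta=R_1+R_2-1$. Then

$$
R_1R_2=\frac{\delta+\eta}2,\qquad \eta^2=\delta^2-\mathcal C^2\mathcal N^2,\qquad (R_1-R_2)^2=\eta^2+1-2\delta=\mathcal N^2(1-\mathcal C^2).
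$$

For $\delta<1/2$ we may write $|\eta|=\delta\cos\vartheta$ and $\mathcal C=\delta\sin\vartheta/(1-\delta)$, with $0<\vartheta<\pi/2$. Summing over the signs of $\eta$ and $R_1-R_2$ gives

$$
\mathcal C\cdot6(R_1-R_2)^2\,dR_1dR_2=12\,\delta^2\sin^2\vartheta\,\sqrt{1-\mathcal C^2}\;d\delta\,d\vartheta .
\tag{S14}
$$

Integration over $\delta<\varepsilon$ yields $Q_{\rm ideal}=[\pi+o(1)]\varepsilon^3$.

As in [6], terms odd in $\eta$ drop out, because $R_j\to1-R_j$ preserves $\mathcal C$, $\mathcal N$ and the ideal density. The $\gamma^2$ term of (S13) is $4\eta$, so it does not contribute. The even part of the $\gamma^4$ term is $\frac{10}9(1-5\delta+10\eta^2)$. Hence $Q=Q_{\rm ideal}+\mathcal A\gamma^4+O(\gamma^6)$, where

$$
\mathcal A=\frac{40}3\int_0^\varepsilon d\delta\,\delta^2\int_0^{\pi/2}d\vartheta\,\sin^2\vartheta\,\sqrt{1-\mathcal C^2}\,\left(1-5\delta+10\delta^2\cos^2\vartheta\right).
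$$

Both $\sqrt{1-\mathcal C^2}$ and $\cos^2\vartheta$ decrease with $\vartheta$. Under the weight $\sin^2\vartheta$, the mean of $\cos^2\vartheta$ is $1/4$. By Chebyshev's inequality, the inner integral is at least

$$
\omega(\delta)\left(1-5\delta+\tfrac52\delta^2\right),\qquad \omega(\delta)=\int_0^{\pi/2}\sin^2\vartheta\,\sqrt{1-\mathcal C^2}\,d\vartheta .
$$

These two factors both decrease with $\delta$. A second application of the inequality, with weight $\delta^2$, gives

$$
\mathcal A\ge\tfrac{10}9\,\langle\omega\rangle\,\varepsilon^3\,(4-15\varepsilon+6\varepsilon^2).
$$

This is positive for $0<\varepsilon\le0.3$, which proves (i).

### B. Global optimum for large minimal norm

By Section I A we may take the right lead ideal, with $w_1\ge w_2$. Order the eigenvalues so that $\lambda_1\ge\lambda_2$, and put $T=\tau_1$ and $R=R_2$. Since $T+R\le1$,

$$
1-\mathcal N=T+R-2TR\ge(T+R)/2 .
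$$

The detection event therefore implies $T+R<2\varepsilon$. On this event,

$$
1-\mathcal N=(T+R)[1+O(\varepsilon)],\qquad \mathcal C=2\sqrt{TR}\,[1+O(\varepsilon)].
$$

The density of the ordered pair is $p(T,R)=2P(\lambda_1,\lambda_2)/[T^2(1-R)^2]$.

We first bound $p$ uniformly in the opacities. For $w\ge1$, Eq. (S10) gives

$$
1\le\frac{(w+\lambda)^5H}{w^2(1+\lambda)^2}\le6,\qquad |\partial_wH|\le\frac{12H}{w}.
$$

It follows that

$$
\frac{\det[H(w_j,\lambda_k)]}{w_1-w_2}\le\text{const}\times\frac{H(w_1,\lambda_1)H(w_2,\lambda_2)}{w_1}.
$$

For $w_1\ge2w_2$ this is seen by dropping the negative term of the determinant. For $w_1<2w_2$ it follows from the mean value theorem.

When $\varepsilon<1/4$, the detection event has $\lambda_2\le1\le\lambda_1$ and $1/(2T)\le\lambda_1\le1/T$. Therefore

$$
p(T,R)\le\text{const}\times\frac{\Gamma_2^3\,\Gamma_1^4}{(\Gamma_1+T)^5},
\tag{S15}
$$

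with an absolute constant.

Next let $\Gamma_1=g\varepsilon$, with $(g,\Gamma_2)$ in a compact subset of $(0,\infty)\times(0,1]$. In the detection region,

$$
H(w_2,\lambda_2)\sim\Gamma_2^3,\qquad H(w_1,\lambda_1)\sim\frac{6w_1^2\lambda_1^2}{(w_1+\lambda_1)^5}.
$$

The other term of the determinant is $O(\varepsilon^6)$ and is negligible. So $p$ is asymptotic to the right side of (S15) with the constant equal to $8$. Its integral against $2\sqrt{TR}$ is

$$
\int_{T+R<\varepsilon}\frac{16\sqrt{TR}\;\Gamma_1^4}{(\Gamma_1+T)^5}\,dT\,dR
=\frac{32}3\,\varepsilon^2g^4\int_0^1\frac{u^{1/2}(1-u)^{3/2}}{(g+u)^5}\,du=\varepsilon^2\psi(g).
\tag{S16}
$$

The last step follows by differentiating with respect to $g$ the beta integral

$$
\int_0^1\frac{u^{1/2}(1-u)^{3/2}}{(g+u)^4}\,du=\frac{\pi}{16}\,g^{-5/2}(1+g)^{-3/2}.
$$

Dominated convergence now gives, uniformly on such compact sets,

$$
Q/\varepsilon^2\to\Gamma_2^3\,\psi(g).
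\tag{S17}
$$

For arbitrary opacities, (S15) and (S16) give $Q\le\text{const}\times\varepsilon^2\,\Gamma_2^3\,\psi(g/2)$. The function $\psi$ vanishes at $0$ and at $\infty$. Any maximizing sequence therefore stays in a compact set where (S17) applies.

The limit (S17) is largest at $\Gamma_2=1$ and $\psi'(g)=0$. The latter condition is $16g^2-4g-5=0$, whose positive root is $g^\star$. This proves (ii).

Finally, take the same uniform barrier in both leads, with $\Gamma=2\sqrt\varepsilon$. Equation (S12) gives $w_j=1+\gamma^2\cos^2(\phi_j/2)/\varepsilon$. The event $|\phi_1|<\pi/2$, $|\phi_2-\pi|<\sqrt\varepsilon$ has probability at least $\text{const}\times\sqrt\varepsilon$.

On this event, for small $\varepsilon$, we have $1/4\le\varepsilon w_1\le2$ and $w_2\le5/4$. By (S17), the conditional value of $Q$ is at least $\text{const}\times\varepsilon^2$. This proves (iii).
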